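\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\oR}{\mathring{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ceq}{ceq}

\title{Second Chern Classes and Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar conjectured that the Chern--Schwartz--MacPherson class of an open Richardson variety is Schubert positive. The first component of this class whose positivity is not automatic lies in codimension two. We compute that component in every Lie type. We prove that all of its Schubert coefficients are nonnegative for the reduced double Bruhat cells of simply laced groups. We also give a positive Littlewood--Richardson rule for it in the Grassmannian, for every skew shape. The full conjecture is not settled here.
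\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the Chern--Schwartz--MacPherson (CSM) classes of open Richardson varieties. Let $G$ be a complex simple group with Weyl group $W$. For $v\le u$ in $W$, let $\oR_{v,u}=\oX_u\cap\oX^v\subseteq G/B$ be the intersection of a Schubert cell and an opposite Schubert cell. Write
\[
\csm(\oR_{v,u})=\sum_{j\ge 0}c^{(j)}_{v,u},\qquad c^{(j)}_{v,u}\in H_{2(\ell(u)-\ell(v)-j)}(G/B).
\]
Kumar \cite[Conjecture B]{Kumar} conjectured that each $c^{(j)}_{v,u}$ is a nonnegative combination of Schubert classes.

The component $c^{(0)}_{v,u}$ is the class of the closure $R_{v,u}$, so it is positive by Kleiman transversality. The components with $j$ odd vanish. The conjecture therefore starts with $c^{(2)}_{v,u}$, and this is the class we study.

Our results are partial. They concern only this component, and we prove its positivity for two families of pairs $(v,u)$. In both families the rank, the dimension of the variety and the length of the Schubert class are unbounded.

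\subsection{Scientific Context}

For Schubert cells, positivity of the CSM class was conjectured by Aluffi and Mihalcea \cite{AM}. It was proved by Huh \cite{Huh} for Grassmannians and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in general. The class of an open Richardson variety is the product of one such positive class with an alternating one, so these theorems do not determine its sign.

Kumar reports computer verifications of his conjecture by Rim\'anyi for $\SL_5$ and by Mihalcea in rank two. He also shows that it implies a sign rule for Euler characteristics of triple intersections of Schubert cells. That sign rule has since been proved by Sch\"urmann, Simpson and Wang \cite{SSW}.

In type $A$, the results known to us restrict the Schubert class whose coefficient is extracted. Fan, Guo and Xiong \cite{FGX} proved Pieri rules which cover hook shapes. The conjecture also holds for any Schubert polynomial that is positive in the Fomin--Kirillov algebra, such as those treated in \cite{MPP}. This approach cannot reach all Schur polynomials, since Lee \cite{Lee} showed that Fomin--Kirillov positivity fails for the shape $(4,4)$. CSM classes of open positroid varieties are related to affine Schubert cells in \cite{FGSX}. Here we fix the codimension instead, and allow Schubert classes of any size.

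\subsection{Main Results}

To each Bruhat interval $[w,u]$ of length two we attach an integer $\kappa(w,u)$. It is a sum of four explicit terms, given in Definition \ref{def:kappa}. Write $w\prec u$ when $w<u$ and $\ell(u)-\ell(w)=2$. The first result, proven in Section \ref{sec:formula}, holds in every Lie type.

\begin{thm}\label{thm:formula}
For all $v\le u$ in $W$,
\[
c^{(2)}_{v,u}=\frac12\sum_{v\prec y\le u}\kappa(v,y)\,[R_{y,u}]-\frac12\sum_{v\le y\prec u}\kappa(y,u)\,[R_{v,y}].
\]
\end{thm}

The numbers $\kappa$ take both signs. In Section \ref{sec:bruhat} we bound them by counting roots, and deduce the second result. It concerns the varieties $\oR_{e,u}$, which are the reduced double Bruhat cells attached to the pairs $(u,e)$.

\begin{thm}\label{thm:bruhat}
Let $G$ be of type $A$, $D$ or $E$, and let $\omega_i\in H^2(G/B)$ be the classes of the Schubert divisors. For all $w\prec u$, the coefficient of $[X_w]$ in $c^{(2)}_{e,u}$ equals
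\[
\frac12\Big(\sum_i\int_{R_{w,u}}\omega_i^2\;-\;\kappa(w,u)\Big),
\]
and this number is nonnegative. Consequently, $c^{(2)}_{v,u}$ is Schubert positive whenever $v=e$ or $u=w_0$.
\end{thm}

The third result, proven in Section \ref{sec:skew}, treats the Grassmannian $\Gr(k,n)$. Denote by $w_\lambda\in S_n$ the $k$-Grassmannian permutation of a partition $\lambda$ inside the $k\times(n-k)$ rectangle.

A \emph{reverse plane partition} is a filling of a skew shape by positive integers that increases weakly along rows and down columns. To form its \emph{reading word}, erase each entry equal to the one directly below it, and read the remaining entries row by row, from left to right, starting with the bottom row. A word is \emph{lattice} if each of its suffixes has at least as many letters $c$ as letters $c+1$, for every $c$.

Let $N^\nu_{\lambda/\mu}$ count the reverse plane partitions of shape $\lambda/\mu$ such that
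\begin{itemize}
\item[-] exactly two pairs of vertically adjacent entries are equal, and both pairs lie in the same two rows;
\item[-] the reading word is a lattice word of content $\nu$.
\end{itemize}

\begin{thm}\label{thm:skew}
Let $\mu\subseteq\lambda$ and $\nu$ be partitions inside the $k\times(n-k)$ rectangle, with $|\nu|=|\lambda/\mu|-2$.
\begin{itemize}
\item[(i)] The coefficient of $[X_{w_\nu}]$ in $c^{(2)}_{w_\mu,w_\lambda}$ equals $N^{\nu}_{\lambda/\mu}+N^{\nu^t}_{\lambda^t/\mu^t}$. In particular, it is nonnegative.
\item[(ii)] Let $\Omega\subseteq\Gr(k,n)$ be the intersection of the Schubert cell of $\lambda$ with the opposite Schubert cell of $\mu$. The components of $\csm(\Omega)$ of dimension at least $\dim\Omega-2$ are Schubert positive.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm:skew} starts from the Pieri rule of \cite{FGX}. It identifies the class with a sum of coefficients of two refined dual Grothendieck polynomials, and then applies Galashin's rule \cite{Galashin}.

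\medskip
\noindent{\bf Notational Conventions}: We fix opposite Borel subgroups $B,B_-$ with $T=B\cap B_-$, and let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system. We set $X=G/B$, $\oX_u=BuB/B$ and $\oX^v=B_-vB/B$, with closures $X_u$ and $X^v$. Homology and cohomology of $X$ are identified by Poincar\'e duality.

A weight $\xi$ also denotes the first Chern class of the line bundle whose fiber at the fixed point $x\in W$ has weight $-x\xi$. Thus $\omega_i=[X^{s_i}]$, and we put $\rho=\sum_i\omega_i$. In simply laced types, roots satisfy $(\alpha,\alpha)=2$. Young diagrams are drawn in English notation, and $\lambda^t$ is the transpose of $\lambda$.

\section{The second Chern class of an open Richardson variety}\label{sec:formula}

In this section we prove Theorem \ref{thm:formula}. We first compute the leading terms of the class of a Schubert cell on a normal crossing compactification, and then multiply.

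\subsection{Preliminaries on CSM classes}

If $Z$ is smooth and projective and $D\subseteq Z$ is a simple normal crossing divisor, then
\begin{equation}\label{eq:log}
\csm(Z\setminus D)=c(T_Z(-\log D))\cap[Z];
\end{equation}
see \cite{Aluffi}. CSM classes of constructible functions commute with proper pushforward. For a constructible set $Y\subseteq X$, put $\ssm(Y)=\csm(Y)/c(T_X)$.

\begin{prop}\label{prop:known}
The following hold for all $u,v\in W$.
\begin{itemize}
\item[(a)] $\csm(\oR_{v,u})=\csm(\oX_u)\cdot\ssm(\oX^v)=\ssm(\oX_u)\cdot\csm(\oX^v)$.
\item[(b)] The class $\ssm(\oX^v)$ is obtained from $\csm(\oX^v)$ by multiplying its component in $H^{2(\ell(v)+j)}(X)$ by $(-1)^j$.
\item[(c)] $c^{(j)}_{v,u}=0$ for $j$ odd.
\item[(d)] For $f\in H^*(X)$, the number $\int_X f\cdot\csm(\oR_{v,u})$ is the coefficient of $\csm(\oX^u)$ in $f\cdot\csm(\oX^v)$.
\end{itemize}
\end{prop}

\begin{proof}
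Part (a) is an instance of \cite[Theorem 1.2]{Schurmann}, and Part (b) is proved in \cite{AMSS}. Both are recalled in \cite{Kumar}, whose Theorem A is Part (c).

The Euler characteristic of $\oR_{y,u}$ is its number of $T$-fixed points, which is $\delta_{y,u}$. By (a), the classes $\ssm(\oX_u)$ and $\csm(\oX^y)$ therefore form dual bases. Part (d) now follows from (a).
\end{proof}

\subsection{The numbers $\kappa$}

Let $S\subseteq X$ be a $T$-stable surface. Its \emph{equivariant multiplicities} $m_x(S)$, for $x\in W$, are the rational functions on the Lie algebra of $T$ determined by
\[
[S]_T=\sum_x m_x(S)\,[x]_T
\]
in localized equivariant homology \cite{Brion}. At a smooth point, $m_x(S)$ is the inverse of the product of the two tangent weights. Pushing forward to a point gives
\begin{equation}\label{eq:sumzero}
\sum_x m_x(S)=0.
\end{equation}

\begin{definition}\label{def:kappa}
For $x\in W$ and for $w\prec u$, set
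\[
q(x):=\sum_{\delta\in\Phi^+\cap x\Phi^-}\delta^2,\qquad
\kappa(w,u):=\sum_{w\le x\le u}q(x)\,m_x(R_{w,u}).
\]
\end{definition}

\begin{lemma}\label{lem:cell}
Each $\kappa(w,u)$ is an integer. Modulo classes of dimension at most $\ell(u)-3$,
\[
\csm(\oX_u)\equiv e^{\rho}\cdot\Big([X_u]-\frac12\sum_{w\prec u}\kappa(w,u)[X_w]\Big).
\]
\end{lemma}

\begin{proof}
Choose a reduced word $u=s_{i_1}\cdots s_{i_\ell}$ and let $\pi:Z\to X_u$ be its Bott--Samelson resolution. The variety $Z$ is a tower of $\ell$ projective line bundles, each with a distinguished section. The preimages of these sections form a simple normal crossing divisor $D$, and $\pi$ maps $Z\setminus D$ isomorphically onto $\oX_u$.

The bundle $T_Z(-\log D)$ is filtered by $\ell$ line bundles. The $j$-th one is the relative tangent bundle of the $j$-th step, twisted down by its section. Let $\theta_j$ be its equivariant first Chern class. By \eqref{eq:log},
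\begin{equation}\label{eq:product}
\csm(\oX_u)=\pi_*\prod_{j=1}^{\ell}(1+\theta_j).
\end{equation}
This use of the Bott--Samelson tower goes back to \cite{AM}.

The fixed points of $Z$ are the subwords $\epsilon$. Let $\sigma_j$ be the product of the letters of $\epsilon$ among the first $j$ positions, so that $\pi(\epsilon)=\sigma_\ell$. If $\epsilon$ omits the $j$-th letter, then it lies on the $j$-th section and $\theta_j(\epsilon)=0$. Otherwise $\theta_j(\epsilon)=\sigma_{j-1}\alpha_{i_j}$. In both cases $\theta_j(\epsilon)=\sigma_{j-1}\rho-\sigma_j\rho$. Hence $\sum_j\theta_j=\pi^*\rho$ in ordinary cohomology. Setting $\Theta=\sum_j\theta_j^2$, the product in \eqref{eq:product} begins
\[
1+\pi^*\rho+\tfrac12(\pi^*\rho^2-\Theta)+\cdots.
\]

It remains to show that the integer $\int_Z\Theta\cdot\pi^*[X^w]$ equals $\kappa(w,u)$ for $w\prec u$. We compute it by localization. Only subwords with $\pi(\epsilon)\ge w$ contribute. Such a subword omits at most two letters, and it is reduced: this is clear if it omits zero or two letters, and follows from the parity of the length if it omits one. Its nonzero values $\theta_j(\epsilon)$ are therefore the roots in $\Phi^+\cap\pi(\epsilon)\Phi^-$, each taken once. So $\Theta(\epsilon)=q(\pi(\epsilon))$, and
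\[
\int_Z\Theta\cdot\pi^*[X^w]=\sum_{w\le x\le u}q(x)\sum_{\pi(\epsilon)=x}\frac{[X^w]_T|_x}{c^T_{\mathrm{top}}(T_\epsilon Z)}.
\]
The inner sum is $m_x(R_{w,u})$, because $\pi_*\pi^*[X^w]_T=[X^w]_T\cdot[X_u]_T=[R_{w,u}]_T$.
\end{proof}

\begin{lemma}\label{lem:anti}
If $v\prec y$, then $\kappa(w_0y,w_0v)=-\kappa(v,y)$.
\end{lemma}

\begin{proof}
Put $C=\sum_{\delta\in\Phi^+}\delta^2$. Then $q(w_0x)=w_0(C-q(x))$. Since $R_{w_0y,w_0v}=w_0R_{v,y}$, we also have $m_{w_0x}(R_{w_0y,w_0v})=w_0(m_x(R_{v,y}))$. The claim follows from \eqref{eq:sumzero}, as $w_0$ fixes constants.
\end{proof}

\begin{example}\label{ex:small}
Let $\alpha,\beta$ be simple roots generating a system of type $A_2$, with reflections $s,t$. The surface $X_{st}$ has the following data:
\[
\begin{array}{c|cccc}
x& e& s& t& st\\ \hline
q(x)&0&\alpha^2&\beta^2&\alpha^2+(\alpha+\beta)^2\\[2pt]
m_x&\frac{1}{\alpha\beta}&\frac{-1}{\alpha(\alpha+\beta)}&\frac{-1}{\alpha\beta}&\frac{1}{\alpha(\alpha+\beta)}
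\end{array}
\]
Thus $\kappa(e,st)=1$. By Lemma \ref{lem:anti}, all four intervals of length two in $S_3$ have $\kappa=\pm1$.

If instead $s$ and $t$ commute, then $q(st)=q(s)+q(t)$ and $X_{st}\cong\PP^1\times\PP^1$, so $\kappa(e,st)=0$.
\end{example}

\subsection{Proof of Theorem \ref{thm:formula}}

Translation by $w_0$ sends $\oX_{w_0v}$ to $\oX^v$ and acts trivially on homology. Lemmas \ref{lem:cell} and \ref{lem:anti}, together with Proposition \ref{prop:known}(b), give
\[
\ssm(\oX^v)\equiv e^{-\rho}\cdot\Big([X^v]+\frac12\sum_{v\prec y}\kappa(v,y)[X^y]\Big)
\]
modulo classes of codimension at least $\ell(v)+3$. Multiply this by the expression in Lemma \ref{lem:cell} and apply Proposition \ref{prop:known}(a). The exponentials cancel. The product $[X_a]\cdot[X^b]$ equals $[R_{b,a}]$ if $b\le a$ and vanishes otherwise, which gives the formula.\hfill$\Box$

\section{Richardson surfaces and double Bruhat cells}\label{sec:bruhat}

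Throughout this section $G$ is simply laced. Theorem \ref{thm:bruhat} will follow from the next estimate. By Example \ref{ex:small}, equality occurs already for $\SL_3$.

\begin{prop}\label{prop:bound}
For all $w\prec u$,
\[
|\kappa(w,u)|\le\sum_i\int_{R_{w,u}}\omega_i^2.
\]
\end{prop}

We fix $w\prec u$ and write $S=R_{w,u}$, $m_x=m_x(S)$ and $\kappa=\kappa(w,u)$.

\subsection{Reduction to rank two}

Choose a chain $w<s_\gamma w<s_{\gamma'}s_\gamma w=u$. Let $\Phi'$ be the set of roots in the plane spanned by $\gamma$ and $\gamma'$. It has type $A_1\times A_1$ or $A_2$. Let $W'$ be its Weyl group, and let $G'\supseteq T$ be the corresponding reductive subgroup.

There is a unique $x_0\in W'w$ with $x_0\Phi^+\cap\Phi'=\Phi^+\cap\Phi'$. The orbit $Y=G'x_0B/B$ is the flag variety of $G'$. For $y\in W'$, the cells $\oX_{yx_0}$ and $\oX^{yx_0}$ meet $Y$ in the Schubert cell and the opposite Schubert cell of $y$. This is the geometric pattern map of \cite{BB}.

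Write $w=w'x_0$ and $u=u'x_0$. By the choice of $x_0$, a reflection of $W'$ increases the length of $yx_0$ in $W$ exactly when it increases the length of $y$ in $W'$. So the Richardson variety of $Y$ attached to $(w',u')$ has dimension at least two. It is contained in the irreducible surface $S$, hence equal to it.

Let $\gamma_1,\gamma_2$ be the simple roots of $\Phi^+\cap\Phi'$, and put $\beta_a=x_0^{-1}\gamma_a\in\Phi^+$. Let $h_1,h_2$ be the classes of the Schubert divisors of $Y$. A weight $\xi$ restricts to
\begin{equation}\label{eq:restrict}
\xi|_Y=(\xi,\beta_1)h_1+(\xi,\beta_2)h_2.
\end{equation}
We denote by $\Pi$ the plane spanned by $\beta_1,\beta_2$, and by $W_\Pi=x_0^{-1}W'x_0$ its Weyl group. The fixed points of $S$ lie in $x_0W_\Pi$.

\subsection{A sum over orbits of roots}

The number $\kappa$ is constant, so we may evaluate its defining sum at any regular point. Choose a real point $t$ with $\delta(t)>0$ for all $\delta\in\Phi^+$. Put $F(r)=r|r|$ and
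\[
I(\delta):=\sum_{w\le x\le u}F\big((x\delta)(t)\big)\,m_x(t),\qquad \delta\in\Phi.
\]
Note that $I(-\delta)=-I(\delta)$, and that $F'$ is Lipschitz with constant $2$.

The polynomial $q(x)$ is the sum of $(x\delta)^2$ over those $\delta\in\Phi^+$ with $x\delta\in\Phi^-$. The same sum over all $\delta\in\Phi^+$ is the polynomial $C=\sum_{\delta\in\Phi^+}\delta^2$. Hence
\[
q(x)(t)=\frac12C(t)-\frac12\sum_{\delta\in\Phi^+}F\big((x\delta)(t)\big),
\]
and \eqref{eq:sumzero} gives $\kappa=-\frac12\sum_{\delta\in\Phi^+}I(\delta)$.

The roots in $\Pi$ contribute to this sum the number $\kappa_0:=\kappa(w',u')$, computed for the group $G'$. By Example \ref{ex:small}, $\kappa_0=0$ in type $A_1\times A_1$ and $\kappa_0=\pm1$ in type $A_2$.

Now let $O$ be a $W_\Pi$-orbit of roots outside $\Pi$, and put $O^+=O\cap\Phi^+$. All elements of $O$ have the same nonzero projection to $\Pi^\perp$, so $O\neq-O$. The set $xO$ is the same for all $x\in x_0W_\Pi$. By \eqref{eq:sumzero}, this gives $\sum_{\delta\in O}I(\delta)=0$. It follows that
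\begin{equation}\label{eq:orbits}
\kappa=\kappa_0-\sum_{\{O,-O\}}J(O),\qquad\text{where }J(O):=\sum_{\delta\in O^+}I(\delta)=J(-O).
\end{equation}
In particular, $J(O)=0$ when $O^+$ is empty or equal to $O$. We will also use that a root outside $\Pi$ pairs to $0$ or $\pm1$ with every root in $\Pi$.

\subsection{Proof of Proposition \ref{prop:bound} in type $A_1\times A_1$}

Here $S=Y=\PP^1\times\PP^1$. Put $g_a=\gamma_a(t)$. The multiplicities are $\pm1/(g_1g_2)$, and they change sign under $x\mapsto xs_{\beta_a}$. Therefore $I(s_{\beta_a}\delta)=-I(\delta)$. In particular, $I(\delta)=0$ if $\delta$ is orthogonal to $\beta_1$ or $\beta_2$.

The remaining orbits have the form
\[
O=\{\xi,\ \xi-\beta_1,\ \xi-\beta_2,\ \xi-\beta_1-\beta_2\},\qquad(\xi,\beta_1)=(\xi,\beta_2)=1.
\]
On these four roots $I$ takes the values $I(\xi),-I(\xi),-I(\xi),I(\xi)$. If $|O^+|=2$, then $O^+$ consists of $\xi$ and one of the roots $\xi-\beta_a$, so $J(O)=0$. After replacing $O$ by $-O$ if necessary, a nonzero term of \eqref{eq:orbits} thus has $O^+=\{\xi\}$. With $r=(x_0\xi)(t)$, it satisfies
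\[
|J(O)|=\frac{|F(r)-F(r-g_1)-F(r-g_2)+F(r-g_1-g_2)|}{g_1g_2}\le 2.
\]
We conclude that $|\kappa|\le2|\Xi|$, where
\[
\Xi:=\{\xi\in\Phi^+:\ (\xi,\beta_a)=1\text{ and }\beta_a-\xi\in\Phi^+\text{ for }a=1,2\}.
\]

We claim that $\Xi$ is linearly independent. Each $\xi\in\Xi$ equals $\frac12(\beta_1+\beta_2)+e_\xi$ for a unit vector $e_\xi\in\Pi^\perp$. For $\xi\ne\xi'$ in $\Xi$, the number $(e_\xi,e_{\xi'})=(\xi,\xi')-1$ is an integer, so it is $0$ or $-1$. If it were $-1$, we would have $\xi'=\beta_1+\beta_2-\xi$. Then $\beta_1-\xi'=\xi-\beta_2$ would be negative, a contradiction. So the vectors $e_\xi$ are orthonormal, which proves the claim.

Every $\xi\in\Xi$ is supported on the simple roots that occur in both $\beta_1$ and $\beta_2$. The number of such simple roots is at most $\sum_i(\omega_i,\beta_1)(\omega_i,\beta_2)$. Using \eqref{eq:restrict}, we obtain
\[
|\kappa|\le 2|\Xi|\le\sum_i2(\omega_i,\beta_1)(\omega_i,\beta_2)=\sum_i\int_S\omega_i^2.
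\]
This proves the first case.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:bound} in type $A_2$}

Here $S$ is a Schubert surface or an opposite Schubert surface in the flag variety of $\SL_3$. Number $\beta_1,\beta_2$ so that
\[
\int_Sh_1^2=1,\qquad\int_Sh_1h_2=1,\qquad\int_Sh_2^2=0.
\]

An orbit outside $\Pi$ is either a single root, in which case $J(O)=0$, or has the form
\[
O=\{\xi,\ \xi-\beta_a,\ \xi-\beta_1-\beta_2\},\qquad(\xi,\beta_a)=1,\quad(\xi,\beta_{3-a})=0.
\]
After replacing $O$ by $-O$ if necessary, a nonzero term of \eqref{eq:orbits} has $O^+=\{\xi\}$, so that $J(O)=I(\xi)$.

Let $p:Y\to\PP^2$ be the projection defined by $h_a$. The root $x\xi$ depends only on $p(x)$. Let $r_1,r_2,r_3$ be the three values of $(x\xi)(t)$. At the fixed point of $\PP^2$ with value $r_b$, the product of the tangent weights evaluates to $\prod_{c\ne b}(r_b-r_c)$. Since $p_*[S]_T=(\int_Sh_a^2)\,[\PP^2]_T$, we get
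\[
I(\xi)=\Big(\int_Sh_a^2\Big)\sum_{b=1}^3\frac{F(r_b)}{\prod_{c\neq b}(r_b-r_c)}.
\]
The last sum is a second divided difference of $F$, so its absolute value is at most $1$. Thus $I(\xi)=0$ if $a=2$, and $|I(\xi)|\le1$ if $a=1$.

Each root $\xi$ with $a=1$ gives a decomposition $\beta_1=\xi+(\beta_1-\xi)$ into two positive roots. The two summands pair to $0$ and $-1$ with $\beta_2$, so the unordered decomposition determines $\xi$.

There are exactly $\hgt(\beta_1)-1$ unordered decompositions of $\beta_1$. Indeed, consider the identity $2\hgt(\beta_1)=\sum_{\delta\in\Phi^+}(\delta,\beta_1)$. The terms with $s_{\beta_1}\delta\in\Phi^+$ cancel. The root $\beta_1$ contributes $2$, and each summand of each decomposition contributes $1$.

Since $|\kappa_0|=1$, equation \eqref{eq:orbits} now gives $|\kappa|\le\hgt(\beta_1)$. The numbers $(\omega_i,\beta_a)$ are nonnegative integers, so \eqref{eq:restrict} yields
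\[
|\kappa|\le\sum_i(\omega_i,\beta_1)\le\sum_i\Big((\omega_i,\beta_1)^2+2(\omega_i,\beta_1)(\omega_i,\beta_2)\Big)=\sum_i\int_S\omega_i^2.
\]
This completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:bruhat}}

By the Chevalley formula, $\omega_i^2=\sum_j[X^{s_js_i}]$, where $j$ runs over the neighbors of $i$ in the Dynkin diagram. Comparing with Example \ref{ex:small},
\[
\sum_{e\prec y}\kappa(e,y)[X^y]=\sum_i\omega_i^2.
\]
Theorem \ref{thm:formula} for $v=e$ therefore reads
\[
c^{(2)}_{e,u}=\frac12\sum_i\omega_i^2\cdot[X_u]-\frac12\sum_{w\prec u}\kappa(w,u)[X_w].
\]
Pairing with $[X^w]$ gives the stated coefficient if $w\prec u$, and zero otherwise. It is nonnegative by Proposition \ref{prop:bound}. Finally, $\oR_{v,w_0}=w_0\oR_{e,w_0v}$, so $c^{(2)}_{v,w_0}=c^{(2)}_{e,w_0v}$.\hfill$\Box$

\section{Skew shapes and dual Grothendieck polynomials}\label{sec:skew}

In this section $X$ is the variety of complete flags $V_\bullet$ in $\mathbb{C}^n$, and $x_i=c_1((V_i/V_{i-1})^*)$. The permutation $w_\lambda$ increases on $\{1,\dots,k\}$ and on $\{k+1,\dots,n\}$, and $w_\lambda(i)=i+\lambda_{k+1-i}$ for $i\le k$. We have $[X^{w_\nu}]=s_\nu(x_1,\dots,x_k)$.

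Fix $\mu\subseteq\lambda$ and put $d=|\lambda/\mu|-2$. The coefficients in Theorem \ref{thm:skew}(i) are the Schur coefficients of
\[
P(z):=\sum_{|\nu|=d}\Big(\int_X s_\nu(x_1,\dots,x_k)\cdot c^{(2)}_{w_\mu,w_\lambda}\Big)\,s_\nu(z_1,z_2,\dots).
\]

\subsection{Combinatorial preliminaries}

A \emph{step} $y\to y'$ in $S_n$ exchanges the entries $a=y(i)$ and $b=y(j)$, where $i\le k<j$ and $a<b$. Its \emph{label} is $a$. A step may raise the length by more than one. A \emph{path} is a sequence of consecutive steps. We need two known results.

\begin{thm}[Fan--Guo--Xiong \cite{FGX}]\label{thm:FGX}
For $v\in S_n$ and $r\ge0$,
\[
h_r(x_1,\dots,x_k)\cdot\csm(\oX^v)=\sum_p\csm(\oX^{\mathrm{end}(p)}),
\]
where $p$ runs over the paths with $r$ steps that start at $v$ and have strictly increasing labels.
\end{thm}

For a reverse plane partition $\mathsf T$, let $\wt_c(\mathsf T)$ be the number of columns containing the entry $c$. Let $\ceq_i(\mathsf T)$ be the number of columns whose entries in rows $i$ and $i+1$ exist and are equal. The \emph{refined dual Grothendieck polynomial} of Galashin, Grinberg and Liu \cite{GGL} is
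\[
\tilde g_{\lambda/\mu}(z;t):=\sum_{\mathsf T}z^{\wt(\mathsf T)}t^{\ceq(\mathsf T)},
\]
summed over all reverse plane partitions of shape $\lambda/\mu$. Here $t=(t_1,t_2,\dots)$ are formal variables.

\begin{thm}[Galashin \cite{Galashin}]\label{thm:Galashin}
We have $\tilde g_{\lambda/\mu}(z;t)=\sum_{\mathsf T}t^{\ceq(\mathsf T)}s_{\wt(\mathsf T)}(z)$, summed over the reverse plane partitions of shape $\lambda/\mu$ whose reading word is lattice.
\end{thm}

\subsection{Paths and ribbons}

For a path $p$ with labels $a_1,\dots,a_d$, put $\Des(p)=\{i:a_i\ge a_{i+1}\}$. For $D\subseteq\{1,\dots,d-1\}$, let $L_D$ be the fundamental quasisymmetric function. It is the sum of the monomials $z_{c_1}\cdots z_{c_d}$ with $c_1\le\dots\le c_d$ and $c_i<c_{i+1}$ for $i\in D$. The Cauchy identity, Proposition \ref{prop:known}(d) and Theorem \ref{thm:FGX} give
\begin{equation}\label{eq:paths}
P(z)=\sum_pL_{\Des(p)}(z),
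\end{equation}
where $p$ runs over all paths from $w_\mu$ to $w_\lambda$ with $d$ steps.

The \emph{shape} of $y\in S_n$ is the partition $\eta$ for which $y$ and $w_\eta$ have the same set of first $k$ entries. The $r$-th largest of these entries corresponds to row $r$. The $j$-th smallest of the other entries corresponds to column $j$. The \emph{content} of the box in row $r$ and column $j$ is $j-r$.

We recall the usual dictionary between moving an entry and adding a ribbon. A step exchanging $a<b$ adds to the shape a ribbon whose boxes have contents $a-k,\dots,b-k-1$. Every ribbon that can be added inside the rectangle arises from exactly one step. Hence a path starting at $w_\mu$ is the same as a sequence of ribbons added to $\mu$. Up to the shift by $k$, the label of a step is the smallest content in its ribbon.

Call a pair of adjacent boxes in the same ribbon a \emph{joint}. A joint is vertical or horizontal.

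\begin{lemma}\label{lem:joints}
Consider a sequence of $d$ ribbons leading from $\mu$ to $\lambda$. It has exactly two joints. The corresponding path from $w_\mu$ ends at $w_\lambda$ if and only if one of the following holds:
\begin{itemize}
\item[(V)] both joints are vertical and lie in the same two rows;
\item[(H)] both joints are horizontal and lie in the same two columns.
\end{itemize}
\end{lemma}

\begin{proof}
A ribbon with $m$ boxes has $m-1$ joints, so there are $|\lambda/\mu|-d=2$ joints in total.

Rank the first $k$ positions of a permutation by decreasing order of their entries. Suppose a step adds a ribbon occupying rows $r-m,\dots,r$. The position that is changed moves from rank $r$ to rank $r-m$, and the others keep their relative order. So the ranking changes by a product of adjacent transpositions. There is one factor $(i,i+1)$ for each vertical joint in rows $i,i+1$.

Likewise, rank the last $n-k$ positions by increasing order of their entries. This ranking changes by one factor $(j,j+1)$ for each horizontal joint in columns $j,j+1$.

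The path ends at a permutation of shape $\lambda$. That permutation is $w_\lambda$ exactly when both rankings return to their initial state. With two transpositions in total, this happens exactly when they act on the same ranking and are equal.
\end{proof}

Write $[t_i^2]\,\tilde g$ for the coefficient of the monomial $t_i^2$ in $\tilde g$, and let $\iota$ be the involution $s_\nu\mapsto s_{\nu^t}$.

\begin{prop}\label{prop:grothendieck}
We have
\[
P=\sum_i[t_i^2]\,\tilde g_{\lambda/\mu}\;+\;\iota\Big(\sum_j[t_j^2]\,\tilde g_{\lambda^t/\mu^t}\Big).
\]
\end{prop}

\begin{proof}
We split \eqref{eq:paths} according to Lemma \ref{lem:joints}.

In case (V), every ribbon lies in a single column. Suppose one ribbon has its lowest box in row $r$ and column $j$, and the next ribbon lies in column $j'$.
\begin{itemize}
\item[-] If $j'\le j$, then column $j'$ already has at least $r$ boxes. The new ribbon lies below row $r$, so the label decreases.
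\item[-] If $j'>j$, then the new ribbon ends in a row at most $r$, so the label increases.
\end{itemize}
Thus the labels increase exactly when the columns move strictly to the right.

It follows that, for any partitions $\eta\subseteq\eta'$, exactly one sequence of one-column ribbons with increasing labels leads from $\eta$ to $\eta'$. It adds the nonempty columns of $\eta'/\eta$ from left to right.

A monomial of $L_{\Des(p)}$ assigns an index $c_i$ to the $i$-th ribbon of $p$. Write $c_i$ in every box of that ribbon. By the previous paragraph, this is a bijection from pairs (sequence of one-column ribbons from $\mu$ to $\lambda$, monomial) to reverse plane partitions $\mathsf T$ of shape $\lambda/\mu$. The monomial is $z^{\wt(\mathsf T)}$, and $\ceq_i(\mathsf T)$ counts the joints in rows $i,i+1$. Case (V) therefore contributes $\sum_i[t_i^2]\,\tilde g_{\lambda/\mu}$.

In case (H), every ribbon lies in a single row. Suppose one ribbon has its leftmost box in row $r$ and column $j$, and the next ribbon lies in row $r'$.
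\begin{itemize}
\item[-] If $r'\le r$, then the new ribbon starts to the right of column $j$, so the label increases.
\item[-] If $r'>r$, then row $r'$ has at most $j-1$ boxes. The new ribbon starts in a column at most $j$, so the label decreases.
\end{itemize}
Transposition is thus a bijection from the sequences of type (H) for $\lambda/\mu$ to those of type (V) for $\lambda^t/\mu^t$, and it replaces each descent set by its complement.

The linear map $L_D\mapsto L_{\{1,\dots,d-1\}\setminus D}$ restricts to $\iota$ on symmetric functions. Each $[t_j^2]\,\tilde g_{\lambda^t/\mu^t}$ is symmetric by Theorem \ref{thm:Galashin}. So case (H) contributes the second term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:skew}}

Part (i) follows from Proposition \ref{prop:grothendieck} and Theorem \ref{thm:Galashin} by extracting the coefficient of $s_\nu$.

For Part (ii), let $\varpi:X\to\Gr(k,n)$ be the projection. It maps $\oX_{w_\lambda}$ isomorphically onto the Schubert cell of $\lambda$. The preimage of the opposite cell of $\mu$ is the disjoint union of the cells $\oX^{w_\mu y}$, for $y\in S_k\times S_{n-k}$. Hence
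\[
\csm(\Omega)=\sum_{y}\varpi_*\,\csm(\oR_{w_\mu y,w_\lambda}).
\]
Each nonempty variety on the right has dimension $\dim\Omega-\ell(y)$.

By Proposition \ref{prop:known}(c), the terms of dimension at least $\dim\Omega-2$ are the classes $\varpi_*[R_{w_\mu y,w_\lambda}]$ with $\ell(y)\le2$, together with $\varpi_*c^{(2)}_{w_\mu,w_\lambda}$. The former are effective, hence Schubert positive. The latter is Schubert positive by Part (i) and the projection formula.\hfill$\Box$

\begin{example}
Take $\lambda=(3,3)$ and $\mu=\varnothing$ in $\Gr(2,5)$. The variety $\oR_{w_\mu,w_\lambda}$ projects isomorphically onto the open positroid variety of top dimension. There are seven paths with four steps. The three of type (V) contribute $s_{(3,1)}$. Each of the two pairs of adjacent columns gives two paths of type (H), which contribute $s_{(2,2)}$. Thus $P=s_{(3,1)}+2s_{(2,2)}$.
\end{example}

\section{Concluding remarks on the general case}

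We end by recording what remains open. Let $c_{a,b}^{\,c}$ denote the coefficient of $[X^c]$ in $[X^a]\cdot[X^b]$. By Theorem \ref{thm:formula}, the codimension two case of Kumar's conjecture is equivalent to the linear inequalities
\[
\sum_{v\prec y}\kappa(v,y)\,c^{\,u}_{y,w}\;\ge\;\sum_{y\prec u}\kappa(y,u)\,c^{\,y}_{v,w},\qquad \ell(u)=\ell(v)+\ell(w)+2,
\]
among ordinary Schubert structure constants.

We have proved these inequalities in two situations. The first is when $G$ is simply laced and $v=e$ or $u=w_0$, with $w$ arbitrary. The second is when $u,v,w\in S_n$ are all $k$-Grassmannian. We do not have a proof for other triples, and our arguments do not address the components $c^{(j)}_{v,u}$ with $j\ge4$. For skew shapes, the paths contributing to those components can have both vertical and horizontal joints, and such paths are not counted by dual Grothendieck polynomials.

\end{document}
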